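# Calabi–Yau algebras are symmetric orders: a short proof by Koszul complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyama and Reiten proved that a faithful module-finite algebra over a $d$-dimensional Gorenstein local ring is Calabi–Yau exactly when it is a symmetric order of global dimension $d$. We give a short proof of this theorem, including its singular, non-faithful and non-local forms. We apply the Calabi–Yau isomorphism to a Koszul complex and read off the highest nonzero degree.

## 1. The theorem

Let $R$ be a commutative noetherian ring and $\Lambda$ a module-finite $R$-algebra. Modules are left modules. An unadorned $\operatorname{Hom}$ denotes morphisms in the derived category, and an unadorned $\otimes$ is over $R$. Let
$$D=\operatorname{Hom}_R\Big(-,\bigoplus_{\mathfrak m\in\operatorname{Max}R}E(R/\mathfrak m)\Big)$$
be Matlis duality. Write $\mathcal F=D^b(\operatorname{fl}\Lambda)$ for the bounded derived category of finite length modules, and $\mathcal P=K^b(\operatorname{proj}\Lambda)$ for the category of perfect complexes.

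Consider isomorphisms, natural in $X$ and $Y$,
$$\operatorname{Hom}(X,Y[n])\cong D\operatorname{Hom}(Y,X).\tag{$*$}$$
Following [IR], $\Lambda$ is **$n$-CY** if $(*)$ holds for $X,Y\in\mathcal F$. It is **$n$-CY$^-$** if $(*)$ holds for $X\in\mathcal F$ and $Y\in\mathcal P$. It is a **symmetric order** if it is a maximal Cohen–Macaulay $R$-module and $\operatorname{Hom}_R(\Lambda,R)\cong\Lambda$ as bimodules.

We prove the main structure theorem of [IR], on which its applications to tilting theory rest. Those applications are not treated here.

**Theorem A** (Iyama–Reiten [IR, Theorems 3.2 and 3.3]).

**(I)** *Let $R$ be Gorenstein local of dimension $d$, and let $R\to\Lambda$ be injective.*

1. *If $\Lambda$ is $n$-CY or $n$-CY$^-$, then $n=d$.*
2. *$\Lambda$ is $d$-CY$^-$ if and only if it is a symmetric order.*
3. *$\Lambda$ is $d$-CY if and only if it is a symmetric order of global dimension $d$.*

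**(II)** *Let $R$ be any Gorenstein ring. Then $\Lambda$ is $n$-CY$^-$ if and only if, for every maximal ideal $\mathfrak m\in\operatorname{Supp}_R\Lambda$, the $R_{\mathfrak m}$-module $\Lambda_{\mathfrak m}$ is Cohen–Macaulay of dimension $n$ and*
$$\operatorname{Ext}^{\operatorname{ht}\mathfrak m-n}_{R_{\mathfrak m}}(\Lambda_{\mathfrak m},R_{\mathfrak m})\cong\Lambda_{\mathfrak m}$$
*as bimodules. It is $n$-CY if and only if, in addition, $\operatorname{gl.dim}\Lambda_{\mathfrak m}=n$ for all these $\mathfrak m$. Both statements also hold with completions in place of localizations.*

### Previous work

The only proof of the full statement known to me is the original one, which incorporates arguments of Rickard. Later accounts quote or outline it [L, IW, E]. Braun [B] and Ginzburg [Gi] obtained related results, and Hanihara and Liu [HL] construct enhanced Calabi–Yau structures starting from a symmetric order.

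The difficult direction goes from $(*)$ to the structure of $\Lambda$. In [IR] it has four stages.

1. The global dimension is bounded using completion, minimal resolutions and induction on Krull dimension [IR, 2.2, 3.1(4),(5)].
2. CY is shown to imply CY$^-$ using direct and inverse limits and a Mittag-Leffler argument [IR, 2.6, 3.1(7)].
3. The Cohen–Macaulay property is deduced from theorems of Goto and Nishida on depth and injective dimension over noncommutative algebras [IR, 2.1, 3.1(6)].
4. The dualizing complex of $\widehat\Lambda$ is identified by a second inverse limit argument, and the result is descended to $\Lambda$ [IR, 3.8, 3.9].

### What is new

We replace these stages, apart from the final descent, by one elementary observation: Koszul complexes detect the top Ext group (Lemma 3). Our other three lemmas are standard, and correspond to [IR, 2.5, 3.7, 3.9], which the original proof needs as well. We prove all four.

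The resulting proof of (I) uses no completions, limits or minimal projective resolutions, and no depth theory over $\Lambda$. It treats CY and CY$^-$ simultaneously. It also shows that $(*)$ need only be assumed on Koszul complexes (Theorem B).

The idea is simple. For a finite-dimensional algebra, one proves symmetry by putting $X=Y=\Lambda$ in $(*)$. In positive dimension $\Lambda$ does not lie in $\mathcal F$. But its Koszul complex on generators of $\mathfrak m^k$ always lies in both $\mathcal F$ and $\mathcal P$, so it can be used instead, before anything is known about the depth of $\Lambda$.

### Background used

Besides basic homological algebra, Nakayama's lemma and the Artin–Rees lemma, we use two textbook facts about a Gorenstein local ring $R$ of dimension $d$.

* **(G1)** The minimal injective resolution $I$ of $R$ has $I^i=\bigoplus_{\operatorname{ht}\mathfrak p=i}E(R/\mathfrak p)$ [M, Theorem 18.8]. In particular, $R_{\mathfrak p}$ has injective dimension $\operatorname{ht}\mathfrak p$. Also, $\operatorname{Hom}_R(M,I^i)=0$ if $M$ is finitely generated and its support contains no prime of height $i$.
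* **(G2)** A nonzero finitely generated module $M$ is Cohen–Macaulay of dimension $n$ if and only if $\operatorname{Ext}^i_R(M,R)=0$ for all $i\ne d-n$ [BH, Corollary 3.5.11].

Section 4 also uses Cohen's theorem that a complete noetherian local ring is a quotient of a regular local ring.

## 2. Four lemmas

The first lemma identifies the objects of $\mathcal F$.

**Lemma 1.** *A bounded complex $C$ of finitely generated $\Lambda$-modules with finite length cohomology has a quasi-isomorphic quotient with finite length terms. Hence $\mathcal F$ is equivalent to the full subcategory of $D^b(\operatorname{mod}\Lambda)$ formed by such complexes.*

*Proof.* Divide $C$ by a maximal acyclic subcomplex. We may then assume that $C$ has no nonzero acyclic subcomplex.

Suppose inductively that $C^{i-1}$ has finite length. Then so does $Z=\ker(\partial\colon C^i\to C^{i+1})$. By Artin–Rees, $N=(\operatorname{ann}_RZ)^kC^i$ meets $Z$ trivially for large $k$. So $N\to\partial N$ is an acyclic subcomplex, and $N=0$. Thus $C^i$ has finite length.

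The last assertion follows by the calculus of fractions. ∎

For the rest of this section and in Section 3, $(R,\mathfrak m)$ is Gorenstein local of dimension $d$. Put
$$W=\operatorname{Hom}_R(\Lambda,I).$$
This is a bounded complex of $\Lambda$-bimodules with $H^i(W)=\operatorname{Ext}^i_R(\Lambda,R)$. Its terms are injective left modules, since $\operatorname{Hom}_\Lambda(-,W^i)=\operatorname{Hom}_R(-,I^i)$.

**Lemma 2** (Serre duality). *For $X\in\mathcal F$ and $Y\in\mathcal P$ there is a natural isomorphism*
$$\operatorname{Hom}(X,W\otimes_\Lambda Y[d])\cong D\operatorname{Hom}(Y,X).$$

*Proof.* There are natural isomorphisms of complexes
$$\operatorname{Hom}_\Lambda(X,W\otimes_\Lambda Y)\cong\operatorname{Hom}_\Lambda(X,W)\otimes_\Lambda Y\cong\operatorname{Hom}_R(X,I)\otimes_\Lambda Y\cong\operatorname{Hom}_R(\operatorname{Hom}_\Lambda(Y,X),I).$$
The middle one is adjunction. The outer ones are evaluation maps, which are bijective because they are so for $Y=\Lambda$.

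The complex $F=\operatorname{Hom}_\Lambda(Y,X)$ has finite length cohomology. By (G1), $\operatorname{Hom}_R(F,I^i)$ is therefore acyclic for $i<d$. So, up to quasi-isomorphism, we may replace $I$ in the last term by its subcomplex $E(R/\mathfrak m)[-d]$.

Now take $H^d$. Both ends compute morphisms in the derived category, as $W\otimes_\Lambda Y$ is a bounded complex of injectives and $Y$ is a bounded complex of projectives. ∎

For a sequence $\mathbf x=(x_1,\dots,x_r)$ in $\mathfrak m$, let
$$K=K(\mathbf x)=\bigotimes_{j=1}^r\big(R\xrightarrow{x_j}R\big)$$
be the Koszul complex, in degrees $-r,\dots,0$. Recall that $\operatorname{Hom}_R(K,R)\cong K[-r]$, and that $\mathbf x$ annihilates the cohomology of $K\otimes C$ for every complex $C$.

Let $M$ be a finitely generated $\Lambda$-module, and let $N$ be a bounded complex of $\Lambda$-modules with finitely generated cohomology. Put
$$T^i(M,N)=\operatorname{Hom}(K\otimes M,\;K\otimes N[i+r]).$$

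**Lemma 3** (Koszul complexes detect the top Ext).

1. *If $T^i(M,N)=0$, then $\operatorname{Ext}^i_\Lambda(M,N)=0$.*
2. *If $\operatorname{Ext}^i_\Lambda(M,N)=0$ for all $i>0$, then $T^i(M,N)=0$ for all $i>0$, and*
$$T^0(M,N)\cong\operatorname{Ext}^0_\Lambda(M,N)\otimes R/(\mathbf x).$$
*This isomorphism commutes with the endomorphisms of $M$ and of the complex $N$.*

*Proof.* Let $P\to M$ be a resolution by finitely generated projectives, and put $C=\operatorname{Hom}_\Lambda(P,N)$. The $R$-modules $H^i(C)=\operatorname{Ext}^i_\Lambda(M,N)$ are finitely generated. Since $K\otimes P$ is a projective resolution of $K\otimes M$, the self-duality of $K$ gives
$$T^i(M,N)=H^i(K\otimes K\otimes C).$$

For a single $x\in\mathfrak m$, the complex $K(x)\otimes C$ is the cone of multiplication by $x$. So there are natural exact sequences
$$0\to H^i(C)/xH^i(C)\to H^i(K(x)\otimes C)\to H^{i+1}(C).$$
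The middle term is finitely generated. If it vanishes, then $H^i(C)=0$ by Nakayama's lemma. If $H^{i+1}(C)=0$, it equals $H^i(C)/xH^i(C)$. Applying these observations to the $2r$ factors of $K\otimes K$ in turn proves both claims. ∎

This use of Nakayama's lemma is familiar in commutative algebra; see for example [FI]. The last lemma is due to Guralnick [Gu].

**Lemma 4.** *Let $A$ be a module-finite $R$-algebra and let $M,N$ be finitely generated $A$-modules. If $M/\mathfrak m^kM\cong N/\mathfrak m^kN$ for all $k$, then $M\cong N$.*

*Proof.* A presentation $A^p\to A^q\to M\to0$ identifies $\operatorname{Hom}_A(M,N)$ with the kernel of an $R$-linear map $\varphi\colon N^q\to N^p$. By Artin–Rees there is $k\ge1$ with
$$\operatorname{im}\varphi\cap\mathfrak m^kN^p\subseteq\varphi(\mathfrak mN^q).$$
Take a surjection $M\to N/\mathfrak m^kN$, and lift the images of the $q$ generators to $u\in N^q$. Then $\varphi(u)\in\mathfrak m^kN^p$, so $\varphi(u)=\varphi(v)$ for some $v\in\mathfrak mN^q$. The element $u-v$ defines a homomorphism $M\to N$. It is surjective modulo $\mathfrak m$, hence surjective.

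By symmetry there is a surjection $N\to M$. The composite $M\to N\to M$ is a surjective endomorphism of a noetherian module, so it is injective. Thus $M\to N$ is bijective. ∎

## 3. The local theorem

**Theorem B.** *Let $(R,\mathfrak m)$ be Gorenstein local of dimension $d$, let $\Lambda\neq0$, and let $n\in\mathbb Z$. The following are equivalent.*

* **(a)** *$\Lambda$ is $n$-CY$^-$.*
* **(b)** *For each $k\ge1$ there is a finite sequence $\mathbf x$ in $\mathfrak m^k$, with $\Lambda/\mathbf x\Lambda$ of finite length, such that $(*)$ holds on the full subcategory of shifts of $K(\mathbf x)\otimes\Lambda$.*
* **(c)** *$\operatorname{Ext}^i_R(\Lambda,R)=0$ for $i\ne d-n$, and $\operatorname{Ext}^{d-n}_R(\Lambda,R)\cong\Lambda$ as bimodules.*

*Moreover, $\Lambda$ is $n$-CY if and only if these conditions hold and $\operatorname{gl.dim}\Lambda<\infty$. In that case $\operatorname{gl.dim}\Lambda=n$.*

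*Proof.* Put $V=W[d-n]$. Condition (c) says that the cohomology of $V$ is the bimodule $\Lambda$, placed in degree $0$. By Lemma 2, after shifting $Y$, an isomorphism $(*)$ for $X\in\mathcal F$ and $Y\in\mathcal P$ amounts to a natural isomorphism
$$\operatorname{Hom}(X,Y)\cong\operatorname{Hom}(X,V\otimes_\Lambda Y).\tag{$**$}$$

**(c)⇒(a).** The truncation maps $V\leftarrow\tau_{\le0}V\to H^0(V)\cong\Lambda$ are quasi-isomorphisms of complexes of bimodules. Hence $V\otimes_\Lambda Y\cong Y$ naturally in $Y\in\mathcal P$, which gives $(**)$.

**(a)⇒(b).** Let $\mathbf x$ generate $\mathfrak m^k$. By Lemma 1, all shifts of $K\otimes\Lambda$ lie in $\mathcal F\cap\mathcal P$. For the same reason, $n$-CY also implies (b).

**(b)⇒(c).** Fix $k$ and take $\mathbf x$ as in (b). Putting $X=K\otimes\Lambda$ and $Y=X[i+r]$ in $(**)$ gives
$$T^i(\Lambda,\Lambda)\cong T^i(\Lambda,V)\qquad\text{for all }i.\tag{1}$$

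We apply Lemma 3, noting that $\operatorname{Ext}^i_\Lambda(\Lambda,N)=H^i(N)$. By part 2, the left side of (1) vanishes for $i>0$. By part 1, it follows that $H^i(V)=0$ for $i>0$. Now part 2 applies to both sides of (1). With $\omega=H^0(V)=\operatorname{Ext}_R^{d-n}(\Lambda,R)$, the case $i=0$ reads
$$\Lambda/\mathbf x\Lambda\cong\omega/\mathbf x\omega.\tag{2}$$

This is an isomorphism of bimodules. Indeed, right multiplication by $a\in\Lambda$ is an endomorphism of both $X$ and $Y$. Acting through $X$, it induces left multiplication by $a$ on both sides of (2). Acting through $Y$, it induces right multiplication by $a$. The isomorphism $(**)$ commutes with both actions by naturality.

Reducing (2) modulo $\mathfrak m^k$ gives $\Lambda/\mathfrak m^k\Lambda\cong\omega/\mathfrak m^k\omega$ for every $k$. By Lemma 4, applied to $A=\Lambda\otimes\Lambda^{\mathrm{op}}$, we get $\omega\cong\Lambda$ as bimodules.

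It remains to show that $H^i(W)=0$ for $i<d-n$. For every $\mathfrak p\in\operatorname{Supp}_R\Lambda$ we now have
$$\operatorname{Ext}^{d-n}_{R_{\mathfrak p}}(\Lambda_{\mathfrak p},R_{\mathfrak p})=\omega_{\mathfrak p}\cong\Lambda_{\mathfrak p}\ne0.$$
By (G1), this forces
$$0\le d-n\le\operatorname{ht}\mathfrak p.\tag{3}$$
By (G1) again, $W^i=\operatorname{Hom}_R(\Lambda,I^i)=0$ for $i<d-n$. This proves (c).

**Global dimension.** If $\operatorname{gl.dim}\Lambda<\infty$, then $\mathcal F\subseteq\mathcal P$, so (a) implies $n$-CY.

Conversely, let $\Lambda$ be $n$-CY. We have seen that (b) holds. Let $\mathbf x$ generate $\mathfrak m$, and let $M,N$ be finitely generated $\Lambda$-modules. Then $K\otimes M$ and $K\otimes N$ lie in $\mathcal F$, so $(*)$ gives
$$T^i(M,N)\cong D\operatorname{Hom}(K\otimes N[i+r-n],\;K\otimes M).$$
For $i>n$, the first complex on the right lies in degrees $<-r$ and the second in degrees $\ge-r$. So the right side is zero, and $\operatorname{Ext}^i_\Lambda(M,N)=0$ by Lemma 3. As $\Lambda$ is noetherian, $\operatorname{gl.dim}\Lambda\le n$. Equality holds because $\operatorname{Ext}^n_\Lambda(S,S)\cong D\operatorname{End}_\Lambda(S)\ne0$ for a simple module $S$. ∎

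**Proof of Theorem A(I).** Since $R\to\Lambda$ is injective, $\operatorname{Supp}_R\Lambda$ contains a prime of height $0$. If $\Lambda$ is $n$-CY or $n$-CY$^-$, then (3) gives $n=d$. For $n=d$, condition (c) says exactly that $\Lambda$ is a symmetric order, by (G2). Theorem B now gives the other two assertions. ∎

## 4. Non-local base rings

The passage to non-local rings is formal, and needs no Gorenstein hypothesis.

**Proposition C.** *Let $R$ be any commutative noetherian ring.*

1. *Each of the properties $n$-CY and $n$-CY$^-$ holds for $\Lambda$ if and only if it holds for all completions $\widehat\Lambda_{\mathfrak m}$ at maximal ideals. The same is true for the localizations $\Lambda_{\mathfrak m}$.*
2. *$\Lambda$ is $n$-CY$^-$ if and only if $(*)$ holds for $X,Y\in\mathcal F\cap\mathcal P$.*

*Proof.* Let $X,Y\in D^b(\operatorname{mod}\Lambda)$, with at least one of them in $\mathcal F$. Then $\operatorname{Hom}(X,Y)$ has finite length, so it is the direct sum of its completions. Flat base change gives a natural decomposition
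$$\operatorname{Hom}(X,Y)\cong\bigoplus_{\mathfrak m}\operatorname{Hom}(\widehat X_{\mathfrak m},\widehat Y_{\mathfrak m}).\tag{4}$$
Only finitely many summands are nonzero, and $D$ acts on each as the Matlis duality of $\widehat R_{\mathfrak m}$. Hence either property passes from the completions to $\Lambda$.

Finite length $\widehat\Lambda_{\mathfrak m}$-modules are the same as finite length $\Lambda$-modules supported at $\mathfrak m$. Together with (4), this shows that completion is an equivalence from the objects of $\mathcal F$ supported at $\mathfrak m$ to $D^b(\operatorname{fl}\widehat\Lambda_{\mathfrak m})$. So $n$-CY passes from $\Lambda$ to each completion.

Now suppose that $(*)$ holds on $\mathcal F\cap\mathcal P$, as it does if $\Lambda$ is $n$-CY$^-$. Fix $\mathfrak m$ with $\widehat\Lambda_{\mathfrak m}\neq0$. For generators $\mathbf x$ of $\mathfrak m^k$, the equivalence sends $K(\mathbf x)\otimes\Lambda$ to $K(\mathbf x)\otimes\widehat\Lambda_{\mathfrak m}$. Thus $\widehat\Lambda_{\mathfrak m}$ satisfies condition (b).

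Write $\widehat R_{\mathfrak m}$ as a quotient of a regular local ring $(Q,\mathfrak n)$. The sequence $\mathbf x$ lifts to $\mathfrak n^k$, and the Matlis dualities of $Q$ and $\widehat R_{\mathfrak m}$ agree on $\widehat R_{\mathfrak m}$-modules. So (b) also holds over $Q$, and $\widehat\Lambda_{\mathfrak m}$ is $n$-CY$^-$ by Theorem B. By the first paragraph, $\Lambda$ is then $n$-CY$^-$.

This proves part 2, and part 1 for completions. Part 1 for localizations follows by applying the same result to each $\Lambda_{\mathfrak m}$. ∎

**Proof of Theorem A(II).** Both $R_{\mathfrak m}$ and $\widehat R_{\mathfrak m}$ are Gorenstein local of dimension $\operatorname{ht}\mathfrak m$. Apply Proposition C(1), then Theorem B over these rings, and translate condition (c) using (G2). ∎

Proposition C(2) also recovers Rickard's result [IR, 3.1(7)] that $n$-CY implies $n$-CY$^-$ over any noetherian base. The condition on $\mathcal F\cap\mathcal P$ appears in a commented-out passage of the arXiv source of [IR], but is not among the equivalent conditions proved there.

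## References

[B] A. Braun, *On symmetric, smooth and Calabi–Yau algebras*, J. Algebra 317 (2007), 519–533.

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993.

[E] I. Enomoto, *Non-commutative crepant resolutions and stability conditions via reduction modulo regular sequences*, arXiv:2611.41485.

[FI] H.-B. Foxby and S. Iyengar, *Depth and amplitude for unbounded complexes*, Contemp. Math. 331 (2003), 119–137.

[Gi] V. Ginzburg, *Calabi–Yau algebras*, arXiv:math/0612139.

[Gu] R. M. Guralnick, *Lifting homomorphisms of modules*, Illinois J. Math. 29 (1985), no. 1.

[HL] N. Hanihara and J. Liu, *Calabi–Yau structures on derived and singularity categories of symmetric orders*, arXiv:2512.03836.

[IR] O. Iyama and I. Reiten, *Fomin–Zelevinsky mutation and tilting modules over Calabi–Yau algebras*, Amer. J. Math. 130 (2008), 1087–1149; arXiv:math/0605136.

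[IW] O. Iyama and M. Wemyss, *Maximal modifications and Auslander–Reiten duality for non-isolated singularities*, arXiv:1007.1296.

[L] G. J. Leuschke, *Non-commutative crepant resolutions: scenes from categorical geometry*, arXiv:1103.5380.

[M] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.
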